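\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ev}{\mathcal{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\smparagraph}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtcolorbox{graybox}{colback=black!8,boxrule=0pt,arc=0pt}
\newtcolorbox{whitebox}{colback=white,colframe=black,boxrule=0.8pt,arc=0pt}

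\title{Almost Tight Query Bounds for Stochastic Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic vertex cover problem, each edge of a known $n$-vertex graph $G$ is realized independently with probability $p$. An algorithm tests one batch of edges and must then output a small vertex cover of the realized graph. Behnezhad, Blum, and Derakhshan [SODA'22] obtained a $(2+\eps)$-approximation with $O(\frac{1}{\eps^3p})$ queries per vertex. The best result to date, by van den Brand et al.\ [STOC'26], is a $(1+\eps)$-approximation with $O(\frac{n}{\eps^5p})$ queries in total.

We determine the query complexity of $(1+\eps)$-approximation up to a factor $(1/\eps)^{o(1)}$, for all $p$ below an absolute constant. Specifically:
\begin{itemize}
\item $O\big(\frac{\log(1/\eps)}{\eps p}+\frac{\log^2(1/\eps)}{\eps^2}\big)$ queries \textbf{per vertex} suffice in every graph, and
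\item $n\cdot\Omega\big(\frac{1}{\eps p}+\frac{1}{\eps^{2-o(1)}}\big)$ queries \textbf{in total} are necessary.
\end{itemize}
For bipartite graphs we attain the upper bound in polynomial time, up to a $\poly\log(1/\eps)$ factor.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \emph{stochastic vertex cover} consists of an $n$-vertex graph $G=(V,E)$ and a number $p\in(0,1]$. A hidden subgraph $G_p$ keeps each edge independently with probability $p$. The algorithm names a set $Q\subseteq E$ of \emph{queries}, is told which of them lie in $G_p$, and outputs a vertex cover of $G_p$. We want $Q$ to be sparse, and we want the output to be close in expected size to a minimum vertex cover (MVC) of $G_p$.

Behnezhad, Blum, and Derakhshan \cite{BBD22} introduced the problem as a covering counterpart of stochastic matching \cite{Blum15,AKL16,BDH20}. They gave three polynomial-time algorithms. In general graphs they obtained a $(2+\eps)$-approximation with $O(\frac1{\eps^3p})$ queries per vertex. In bipartite graphs they obtained a $1.367$-approximation with $\poly(1/p)$ queries per vertex, and a $(1+\eps)$-approximation with triple-exponentially many. They also proved that a constant approximation needs $\Omega(n/p)$ queries, and that a $(1+\eps)$-approximation needs $\Omega(\frac1{\eps p})$ queries at some vertex.

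Later work allowed unbounded computation and counted the total number of queries. Derakhshan, Durvasula, and Haghtalab \cite{DDH23} reached ratio $3/2+\eps$ with $O(\frac n{\eps p})$ queries. Derakhshan, Saneian, and Xun \cite{DSX25} reached ratio $1+\eps$ with a superlinear number of queries, governed by the density of Ruzsa--Szemer\'edi graphs. Finally, van den Brand et al.\ \cite{Brand26} reached ratio $1+\eps$ with $O(\frac{n}{\eps^5p})$ queries. This is optimal in $n$ and $p$ for fixed $\eps$. It leaves a wide gap in the dependence on $\eps$, and the algorithm is not efficient.

\begin{question}\label{q}
How many queries, per vertex or in total, does a $(1+\eps)$-approximation require as a function of both $\eps$ and $p$? Can this number be attained efficiently in bipartite graphs?
\end{question}

The lower bound of \cite{BBD22} suggests the answer $\Theta(\frac1{\eps p})$ per vertex. We show that this is nearly correct when $p\le\eps$, and that it is wrong by a polynomial factor when $p$ is a small constant.

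\subsection{Our Results}

Our main result is the following upper bound. Throughout the paper, $\eps\in(0,1/2]$.

\begin{graybox}
\begin{result}[see Theorem~\ref{thm:general}]\label{res:general}
In every graph, a $(1+\eps)$-approximate MVC of $G_p$ can be found with
$O\big(\frac{\log(1/\eps)}{\eps p}+\frac{\log^2(1/\eps)}{\eps^2}\big)$
non-adaptive queries per vertex.
\end{result}
\end{graybox}

Up to logarithms, this saves a factor between $\eps^{-3}$ and $\eps^{-4}$ over \cite{Brand26}, and it bounds the maximum degree of $Q$ rather than the average degree. It also uses fewer queries than the $(2+\eps)$-approximation of \cite{BBD22}. Our second result shows that both terms are needed.

\begin{graybox}
\begin{result}[see Theorems~\ref{thm:lb1} and \ref{thm:lb2}]\label{res:lower}
For $p\le1/32$ and sufficiently small $\eps$, every non-adaptive $(1+\eps)$-approximation makes
$n\cdot\Omega\big(\frac1{\eps p}+\eps^{-2}e^{-O(\log^{2/3}(1/\eps))}\big)$
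queries in total on some $n$-vertex graph, for infinitely many $n$.
\end{result}
\end{graybox}

So for $p\le 1/32$ the optimal maximum degree and the optimal average degree of $Q$ both equal $\frac{1}{\eps\min\{\eps,p\}}$, up to a factor $(1/\eps)^{o(1)}$. For $p\le\eps/\log(1/\eps)$ the remaining gap is $O(\log(1/\eps))$. We do not know whether this logarithm is necessary.

As in \cite{DDH23,DSX25,Brand26}, the algorithm behind Result~\ref{res:general} does not run in polynomial time. Indeed, for small $\eps$ the task is NP-hard already at $p=1$. This obstacle is absent in bipartite graphs.

\begin{graybox}
\begin{result}[see Theorem~\ref{thm:bipartite}]\label{res:bipartite}
In every bipartite graph, a $(1+\eps)$-approximate MVC of $G_p$ can be found in randomized polynomial time with
$O\big(\frac{\log^2(1/\eps)}{\eps p}+\frac{\log^4(1/\eps)}{\eps^2}\big)$
non-adaptive queries per vertex.
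\end{result}
\end{graybox}

Whether $\poly(\frac1{\eps p})$ queries per vertex suffice in bipartite graphs was asked in \cite{BBD22}, and Result~\ref{res:bipartite} answers this with an efficient algorithm. Behnezhad \cite{Beh26} recently resolved the analogous question for stochastic matching. However, the reduction from covers to matchings in \cite{BBD22} needs matching error $\eps p^{\Theta(1/\eps)}$, so combining the two gives only $\poly(1/\eps)\cdot p^{-O(1/\eps)}$ queries per vertex.

\section{Main Techniques}

Our algorithms choose a set $U\subseteq V$, put $V\setminus U$ in the cover, query all of $G[U]$, and add an MVC of $G_p[U]$. Let $I$ be a maximum independent set of $G_p$. The output exceeds the optimum by at most $|I\setminus U|$, so we look for a set $U$ that is sparse in $G$ and contains most of $I$.

The overall plan is due to van den Brand et al.\ \cite{Brand26}. First let $U$ depend on a small amount of advice about $I$, and then use concentration of the MVC size to remove the advice. Our improvement comes from the choice of advice and from the way $U$ is built from it.

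\smparagraph{The One-Sided Pinning Lemma:} The obstacle to sparsity is negative correlation. A vertex may have many neighbors that are each often in $I$, but rarely together with it. In Section~\ref{sec:pinning} we reveal whether such a vertex lies in $I$, and repeat until none is left. Conditioning on a few variables to reduce correlations is known as pinning or correlation rounding \cite{Mon08,BRS11,RT12}, and it also resembles the fingerprints of the container method \cite{KW82}. We need a version with multiplicative error that works for marginals as small as $\eps$. We obtain it with a logarithmic potential, and we measure the advice by its entropy rather than its length.

\smparagraph{The Pruning Lemma:} After pinning, most edges $uv$ lie inside $I$ with probability at least $x_ux_v/2$, where $x_v$ is the probability that $v\in I$. On the other hand, a set spanning $t$ edges is independent with probability at most $e^{-pt}$, so the entropy of $I$ limits the number of edges inside it. In Section~\ref{sec:pruning} we apply this comparison to a set that samples vertices with probability proportional to $1/x_u$. The sampling cancels the factor $x_u$, and shows that the vertices of high degree meet $I$ so rarely that all of them can be discarded.

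\smparagraph{The Quadratic Lower Bound:} We build a dense graph in which a maximum independent set must pick one of many sparse, edge-disjoint ``boxes'', each on $n^{1-o(1)}$ vertices. The optimum picks the box whose realization is best. An algorithm that neglects half of the boxes loses almost a standard deviation, which is $n^{1/2-o(1)}$. Thus $n^{2-o(1)}$ queries are needed for $\eps=n^{-1/2-o(1)}$. The boxes come from a power of a Ruzsa--Szemer\'edi graph. Such graphs were used before for a barrier in stochastic matching \cite{AKL16} and for a vertex cover lower bound with correlated edges \cite{DDH23}. In our instance all edges are independent.

\section{Preliminaries \& Paper Organization}

\smparagraph{Notation.} As in \cite{BBD22}, $\nu(H)$ is the size of an MVC of $H$. We write $\alpha(H)$ for the independence number, and $\opt:=\E[\nu(G_p)]$. An algorithm is a $(1+\eps)$-approximation if its output covers $G_p$ with probability one and has expected size at most $(1+\eps)\opt$. Query bounds are worst-case over the coins of the algorithm.

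Our upper bounds allow each edge $e$ its own known probability $p_e\ge p$. The lower bounds use $p_e=p$. For $X\subseteq V$, let $w(X)$ be the sum of $p_e$ over the edges of $G[X]$. For disjoint $X,X'$, let $w(X,X')$ be the same sum over the edges between them. We fix a rule that selects a maximum independent set $I$ of $G_p$, so $|V\setminus I|=\nu(G_p)$. The expected cost of querying $G[U]$ is
$$c(U):=|V\setminus U|+\E[\nu(G_p[U])].$$
Note that $c(V)=\opt$, and that $c(U')\ge c(U)$ whenever $U'\subseteq U$.

Entropy $\Ent(\cdot)$ is measured in nats. The binary entropy function satisfies $h(x)\le x\ln(e/x)$.

The next two lemmas are proved in Appendix~\ref{app}. The second is a form of the concentration bound of \cite[Theorem 1.2]{Brand26}.

\begin{lemma}\label{lem:F}
There is a set $F\subseteq V$ with $|F|\le10\,\opt$ and $w(V\setminus F)\le5\,\opt$.
\end{lemma}

\begin{lemma}\label{lem:mgf}
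Let $U\subseteq V$ and $Z:=|V\setminus U|+\nu(G_p[U])$. For every $\lambda\in[0,1]$,
$$\E[e^{-\lambda Z}]\le e^{-\lambda(1-7\lambda)c(U)}.$$
\end{lemma}

We also use the following classical construction.

\begin{proposition}[Ruzsa and Szemer\'edi \cite{RS78}]\label{prop:RS}
For every $m\ge2$ there is a graph $\Gamma$ on $5m$ vertices whose edge set is partitioned into $m$ induced matchings $M_1,\dots,M_m$, each with exactly $r$ edges, where $me^{-O(\sqrt{\ln m})}\le r\le m$.
\end{proposition}

Explicitly, take a set $A\subseteq[m]$ of size $r$ with no three-term arithmetic progression \cite{Behrend46}. Then $\Gamma$ is bipartite with sides $[2m]$ and $[3m]$, and $M_j=\{(j+a,j+2a):a\in A\}$.

\smparagraph{Paper organization.} Sections~\ref{sec:pinning} and \ref{sec:pruning} develop the two tools. Section~\ref{sec:upper} derives Results~\ref{res:general} and \ref{res:bipartite} from them. Section~\ref{sec:lower} proves Result~\ref{res:lower} and does not depend on the tools.

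\section{Tool I: The One-Sided Pinning Lemma}\label{sec:pinning}

In this section and the next, fix $\delta\in(0,1/2]$ and $K\ge1$, and let $L:=\ln(e/\delta)$. Thus $h(x)\le Lx$ for all $x\ge\delta$.

\begin{definition}\label{def:settled}
Let $\ev$ be an event of positive probability, and let $x_v:=\Pr[v\in I\mid\ev]$. A vertex $v$ is \emph{live} if $x_v\ge\delta$. Two vertices $u,v$ \emph{repel} if $\Pr[u,v\in I\mid\ev]<x_ux_v/2$. The event $\ev$ is \emph{settled} if every live vertex repels fewer than $K$ live vertices.
\end{definition}

\begin{graybox}
\begin{lemma}[One-Sided Pinning Lemma]\label{lem:pinning}
There is a random variable $Y$, determined by $I$, such that:
\begin{enumerate}
\item[(i)] The event $Y=y$ is settled for every $y$ in the support of $Y$.
\item[(ii)] $\Ent(Y)\le\frac{27L^2}{K}\cdot\opt$.
\end{enumerate}
\end{lemma}
\end{graybox}

\smparagraph{The construction.} We grow a decision tree whose nodes are events, starting from the whole probability space. A settled node is a leaf. At any other node $\ev$, we choose a live vertex $u$ that repels at least $K$ live vertices, and create the children
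$$\ev_1:=\ev\cap\{u\in I\}\qquad\text{and}\qquad\ev_0:=\ev\cap\{u\notin I\}.$$
A vertex with $x_u=1$ repels nobody, so $\delta\le x_u<1$. Hence both children have positive probability, no vertex is tested twice on a path, and the tree is finite. Let $Y$ be the leaf that is reached. Property (i) holds by construction.

\smparagraph{The potential.} Define
$$\varphi(x):=\ln\frac{1+\delta}{x+\delta}\qquad\text{and}\qquad\Phi(\ev):=\sum_{v\in V}\varphi\big(\Pr[v\in I\mid\ev]\big).$$
The function $\varphi$ is convex and decreasing, with $\varphi(0)\le L$ and $\varphi(1)=0$. Therefore
\begin{equation}\label{eq:phi}
0\le\varphi(x)\le L(1-x)\qquad\text{for all }x\in[0,1].
\end{equation}

\begin{claim}\label{cl:gain}
At an internal node $\ev$ that tests $u$,
$$x_u\Phi(\ev_1)+(1-x_u)\Phi(\ev_0)-\Phi(\ev)\ge Kx_u/27.$$
\end{claim}

\begin{proof}
Let $\psi(r):=r-1-\ln r\ge0$. For all $x,x'\in[0,1]$,
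$$\varphi(x')-\varphi(x)-\varphi'(x)(x'-x)=\psi\Big(\frac{x'+\delta}{x+\delta}\Big).$$
Write $x_v^i:=\Pr[v\in I\mid\ev_i]$. Since $x_v=x_ux_v^1+(1-x_u)x_v^0$, the linear terms cancel, and the left side of the claim equals
$$x_u\sum_v\psi\Big(\frac{x_v^1+\delta}{x_v+\delta}\Big)+(1-x_u)\sum_v\psi\Big(\frac{x_v^0+\delta}{x_v+\delta}\Big).$$
If $v$ is live and repels $u$, then $x_v^1<x_v/2$ and $x_v\ge\delta$, so $\frac{x_v^1+\delta}{x_v+\delta}\le\frac34$. As $\psi$ decreases on $(0,1]$, at least $K$ terms of the first sum are at least $\psi(3/4)>1/27$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pinning}]
It remains to prove (ii). Below, $\ev$ ranges over the internal nodes, and $x_u$ is the marginal at $\ev$ of the vertex tested there. By the chain rule for entropy,
$$\Ent(Y)=\sum_\ev\Pr[\ev]\,h(x_u)\le L\sum_\ev\Pr[\ev]\,x_u.$$
Multiply Claim~\ref{cl:gain} by $\Pr[\ev]$ and sum over the internal nodes. The sum telescopes, so \eqref{eq:phi} gives
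$$\frac K{27}\sum_\ev\Pr[\ev]\,x_u\le\sum_y\Pr[Y=y]\,\Phi(\{Y=y\})\le L\sum_v\Pr[v\notin I]=L\cdot\opt.$$
The two displays together prove (ii).
\end{proof}

\section{Tool II: The Pruning Lemma}\label{sec:pruning}

We now show that, conditioned on a settled event, $I$ is nearly contained in a fixed set of small maximum degree.

\begin{graybox}
\begin{lemma}[Pruning Lemma]\label{lem:pruning}
For every settled event $\ev$ there is a set $U\subseteq V$ such that:
\begin{enumerate}
\item[(i)] The maximum degree of $G[U]$ is at most $K+\frac{9L}{\delta p}$.
\item[(ii)] $\E\big[|I\setminus U|\bigm|\ev\big]\le4\delta\,\E[\nu(G_p)\mid\ev]+8\delta\,\E[w(I)\mid\ev]+\ln\frac1{\Pr[\ev]}$.
\end{enumerate}
\end{lemma}
\end{graybox}

The middle term of (ii) is controlled on average by a companion lemma.

\begin{lemma}\label{lem:wI}
$\E[w(I)]\le21\,\opt$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:pruning}}

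We use the terms of Definition~\ref{def:settled}, and write
$$x(B):=\sum_{v\in B}x_v,\qquad k:=\ln\frac1{\Pr[\ev]},\qquad\bar\nu:=\E[\nu(G_p)\mid\ev]=\sum_v(1-x_v).$$

\begin{claim}\label{cl:entropy}
For every fixed $W\subseteq V$, $\ \E[w(I\cap W)\mid\ev]\le k+\sum_{v\in W}h(x_v)$.
\end{claim}

\begin{proof}
For $J\subseteq W$ let $q_J:=\Pr[I\cap W=J\mid\ev]$. Then
$$e^{-k}q_J\le\Pr[J\text{ is independent in }G_p]\le e^{-w(J)}.$$
So $w(J)\le k+\ln(1/q_J)$ whenever $q_J>0$. Averaging with weights $q_J$ bounds $\E[w(I\cap W)\mid\ev]$ by $k$ plus the entropy of the distribution $(q_J)$. By subadditivity, this entropy is at most $\sum_{v\in W}h(x_v)$.
\end{proof}

\smparagraph{The set $U$.} Split the live vertices into $V_{\rm lo}:=\{v:\delta\le x_v\le1/2\}$ and $V_{\rm hi}:=\{v:x_v>1/2\}$. Call two live vertices \emph{good neighbors} if they are adjacent in $G$ and do not repel. We discard three sets:
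\begin{itemize}
\item $B_0$, the vertices that are not live;
\item $B_1$, the live vertices with at least $\frac1{\delta p}$ good neighbors in $V_{\rm hi}$;
\item $B_2$, the live vertices with at least $\frac{8L}{\delta p}$ good neighbors in $V_{\rm lo}$.
\end{itemize}
Let $U:=V\setminus(B_0\cup B_1\cup B_2)$. A vertex of $U$ repels fewer than $K$ vertices of $U$ and has at most $\frac{9L}{\delta p}$ good neighbors, which proves (i). Since $\E[|I\setminus U|\mid\ev]\le x(B_0)+x(B_1)+x(B_2)$, property (ii) follows by adding the three bounds below.

\smparagraph{The cost of $B_0$.} If $x_v<\delta\le1/2$, then $x_v\le2\delta(1-x_v)$. Hence $x(B_0)\le2\delta\bar\nu$.

\smparagraph{The cost of $B_1$.} If $u\in V_{\rm hi}$ is a good neighbor of $v$, then $x_v\le4\Pr[u,v\in I\mid\ev]$. Sum this over all such pairs $(v,u)$ with $v\in B_1$. Each edge occurs at most twice, so
$$\frac{x(B_1)}{\delta p}\le8\sum_{uv\in E}\Pr[u,v\in I\mid\ev]\le\frac8p\,\E[w(I)\mid\ev].$$
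Hence $x(B_1)\le8\delta\,\E[w(I)\mid\ev]$.

\smparagraph{The cost of $B_2$.} Let $S$ contain each $u\in V_{\rm lo}$ with probability $\delta/x_u$, independently of $G_p$. We apply Claim~\ref{cl:entropy} to $W:=B_2\cup S$ and average over $S$.

For the left side, consider $v\in B_2$ and a good neighbor $u\in V_{\rm lo}$ of $v$. The edge $uv$ lies in $W$ with probability at least $\delta/x_u$, and in that case it contributes at least $px_ux_v/2$. Each edge arises from at most two pairs $(v,u)$. So the left side averages to at least
$$\frac12\sum_{v\in B_2}\frac{8L}{\delta p}\cdot\frac{p\delta x_v}{2}=2L\,x(B_2).$$
All vertices of $W$ are live, so the right side averages to at most $k+L\,x(B_2)+L\delta|V_{\rm lo}|$. Since $|V_{\rm lo}|\le2\bar\nu$ and $L\ge1$, we get $x(B_2)\le k+2\delta\bar\nu$. This completes the proof of Lemma~\ref{lem:pruning}.\qed

\subsection{Proof of Lemma~\ref{lem:wI}}

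Claim~\ref{cl:entropy} would give the bound $n\ln2$. To replace $n$ by $\opt$, we enumerate only subsets of the set $F$ from Lemma~\ref{lem:F}. For $J\subseteq F$ and $u\notin F$, define
$$R_{J,u}:=\begin{cases}e^{w(J,\{u\})/2}&\text{if $u$ has no realized edge to $J$,}\\ 1/2&\text{otherwise,}\end{cases}$$
and let
$$R_J:=\mathbf 1[J\text{ is independent in }G_p]\cdot e^{w(J)}\cdot\prod_{u\notin F}R_{J,u}.$$
Let $a$ be the probability that $u$ has no realized edge to $J$. Then $a\le e^{-w(J,\{u\})}$, so
$$\E[R_{J,u}]\le\sqrt a+\frac{1-a}2\le1.$$
Also, $J$ is independent with probability at most $e^{-w(J)}$. The factors of $R_J$ depend on disjoint sets of edges, so $\E[R_J]\le1$. By Jensen's inequality,
$$\E[\ln R_{I\cap F}]\le\ln\E\Big[\sum_{J\subseteq F}R_J\Big]\le|F|\ln2.$$

Now let $J=I\cap F$. This set is independent, and every vertex with a realized edge to it lies outside $I$. So at most $\nu(G_p)$ of the factors $R_{J,u}$ equal $1/2$, none of these has $u\in I$, and the other factors are at least one. It follows that
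$$\ln R_{I\cap F}\ge w(J)+\tfrac12w(J,I\setminus F)-\nu(G_p)\ln2\ge\tfrac12\big(w(I)-w(V\setminus F)\big)-\nu(G_p)\ln2.$$
Taking expectations gives $\E[w(I)]\le w(V\setminus F)+2(|F|+\opt)\ln2\le(5+22\ln2)\,\opt\le21\,\opt$.\qed

\section{Upper Bounds}\label{sec:upper}

\subsection{General Graphs: $(1+\eps)$-Approximation with $\widetilde O(\frac1{\eps p}+\frac1{\eps^2})$ Per-Vertex Queries}

For $\delta:=\eps/300$ and $L:=\ln(e/\delta)$, define
$$D(\eps,p):=\frac{9L}{\delta p}+\frac{L^2}{\delta^2}=O\Big(\frac{\log(1/\eps)}{\eps p}+\frac{\log^2(1/\eps)}{\eps^2}\Big).$$

\begin{theorem}\label{thm:general}
For every $\eps\in(0,1/2]$ and $p\in(0,1]$, every graph $G=(V,E)$ has a set $U\subseteq V$ such that $G[U]$ has maximum degree at most $D(\eps,p)$ and $c(U)\le(1+\eps)\opt$. Consequently, Algorithm~\ref{alg:general} is a deterministic $(1+\eps)$-approximation with at most $D(\eps,p)$ queries per vertex.
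\end{theorem}

The algorithm is that of \cite{Brand26}, with a degree constraint in place of their edge budget.

\begin{whitebox}
\begin{alg}[The algorithm for Theorem~\ref{thm:general}]\label{alg:general}\leavevmode
\begin{enumerate}
\item Among the sets $U$ for which $G[U]$ has maximum degree at most $D(\eps,p)$, choose one minimizing $c(U)$.
\item Query the edges of $G[U]$.
\item Return $V\setminus U$ together with an MVC of $G_p[U]$.
\end{enumerate}
\end{alg}
\end{whitebox}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The output always covers $G_p$ and has expected size $c(U)$. So we only need to show that a suitable set exists.

\smparagraph{A cover with advice.} Let $K:=L^2/\delta^2$. Lemma~\ref{lem:pinning} gives a variable $Y$ with $\Ent(Y)\le27\delta^2\opt$. For each $y$ in its support, let $\pi_y:=\Pr[Y=y]$, and let $U_y$ be the set given by Lemma~\ref{lem:pruning} for the event $Y=y$. Each $G[U_y]$ has maximum degree at most $D(\eps,p)$. Since $U_y\setminus I$ covers $G_p[U_y]$,
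$$Z_y:=|V\setminus U_y|+\nu(G_p[U_y])\le\nu(G_p)+|I\setminus U_y|.$$
Averaging Lemma~\ref{lem:pruning}(ii) over $y$ and applying Lemma~\ref{lem:wI}, we obtain
\begin{equation}\label{eq:advice}
\sum_y\pi_y\,\E[Z_y\mid Y=y]\le(1+4\delta)\opt+8\delta\,\E[w(I)]+\Ent(Y)\le(1+172\delta)\opt+\Ent(Y).
\end{equation}

\smparagraph{Removing the advice.} We bound the benefit of the advice by its entropy, as in \cite{RZ16}. By Jensen's inequality and Lemma~\ref{lem:mgf} with $\lambda=\delta$,
$$\pi_y\,e^{-\delta\E[Z_y\mid Y=y]}\le\pi_y\,\E[e^{-\delta Z_y}\mid Y=y]\le\E[e^{-\delta Z_y}]\le e^{-\delta(1-7\delta)c(U_y)}.$$
That is, $(1-7\delta)c(U_y)\le\E[Z_y\mid Y=y]+\frac1\delta\ln\frac1{\pi_y}$. Averaging over $y$ and using \eqref{eq:advice},
$$(1-7\delta)\min_yc(U_y)\le(1+172\delta)\opt+\Big(1+\frac1\delta\Big)\Ent(Y)\le(1+200\delta)\opt.$$
Finally, $\frac{1+200\delta}{1-7\delta}\le1+300\delta=1+\eps$ because $\delta\le1/600$.
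\end{proof}

\subsection{Bipartite Graphs: $(1+\eps)$-Approximation in Polynomial Time}

\begin{theorem}\label{thm:bipartite}
There is a randomized polynomial-time algorithm that, for every bipartite graph, every $\eps\in(0,1/2]$, and every $p\in(0,1]$, is a $(1+\eps)$-approximation and makes $O\big(\frac{\log^2(1/\eps)}{\eps p}+\frac{\log^4(1/\eps)}{\eps^2}\big)$ queries per vertex.
\end{theorem}

We replace the degree constraint of Algorithm~\ref{alg:general} by a penalty on the vertices that violate it, and we double the penalty in each round. We may assume that $G$ has an edge, so $\opt\ge p$. We may also assume $\frac1{\eps p}\le n$, since otherwise we can query every edge. Set
$$R:=\lceil\log_2(120/\eps)\rceil,\qquad\gamma:=\frac{\eps}{16R},\qquad D:=\lceil D(\gamma,p)\rceil.$$
Let $\deg_U(v)$ be the degree of $v$ in $G[U]$, and let $B(U):=\{v\in U:\deg_U(v)>8D\}$.

The algorithm simulates $N$ independent realizations $G_1,\dots,G_N$, which costs no queries. It estimates $c$ by $\hat c(U):=|V\setminus U|+\frac1N\sum_j\nu(G_j[U])$. By Hoeffding's inequality and a union bound over the $2^n$ sets, some $N=\poly(n)$ ensures that, with probability at least $1-\frac{\eps p}{2n}$,
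\begin{equation}\label{eq:sample}
|\hat c(U)-c(U)|\le\gamma p\le\gamma\,\opt\qquad\text{for all }U\subseteq V.
\end{equation}

\begin{whitebox}
\begin{alg}[The algorithm for Theorem~\ref{thm:bipartite}]\label{alg:bipartite}\leavevmode
\begin{enumerate}
\item Draw $G_1,\dots,G_N$ and let $U_0:=V$.
\item For $i=0,\dots,R-1$, let $U_{i+1}$ minimize $\hat c(U)+f_i(U)$ over $U\subseteq U_i$, where
$$f_i(U):=\frac{\gamma2^i}{30D}\sum_{v\in B(U_i)\cap U}\deg_U(v).$$
\item Let $U:=U_R\setminus B(U_R)$. Query $G[U]$, and return $V\setminus U$ together with an MVC of $G_p[U]$.
\end{enumerate}
\end{alg}
\end{whitebox}

\begin{claim}\label{cl:cut}
Each minimization in Step 2 can be solved in polynomial time.
\end{claim}

\begin{proof}
We use a standard reduction to minimum cut (see \cite{PR75}). The penalty $f_i(U)$ is a sum of coefficients $\lambda_{uv}\ge0$ over the edges $uv$ of $G[U]$. Also $\hat c(U)=n-\frac1N\sum_j\alpha(G_j[U])$. For $v\in U_i$, let a binary variable $a_v$ indicate that $v\in U$, and let $b_{j,v}$ indicate that $v$ is in the independent set chosen in $G_j[U]$. The task is to minimize
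$$\sum_{uv}\lambda_{uv}a_ua_v-\frac1N\sum_{j,v}b_{j,v}$$
subject to $b_{j,v}\le a_v$ for all $j,v$, and $b_{j,u}+b_{j,v}\le1$ for every edge $uv$ of $G_j[U_i]$.

Complement all variables that belong to one side of the bipartition. Every constraint now has the form $z\le z'$, and every quadratic term has the form $\lambda z(1-z')$ with $\lambda\ge0$. Create one node per variable, where value one means the source side of the cut. A constraint becomes an arc $z\to z'$ of infinite capacity, and a quadratic term becomes an arc $z\to z'$ of capacity $\lambda$. Up to an additive constant, each linear term becomes an arc from the source or to the sink. A minimum cut thus gives an optimal assignment.
\end{proof}

\begin{claim}\label{cl:halve}
Assume \eqref{eq:sample}, and let $m_i:=30\,\opt/2^i$. For all $0\le i<R$,
$$c(U_{i+1})\le c(U_i)+4\gamma\,\opt\qquad\text{and}\qquad|B(U_{i+1})|\le m_{i+1}.$$
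\end{claim}

\begin{proof}
We use induction on $i$. Apply Theorem~\ref{thm:general} to $G[U_i]$ with accuracy $\gamma$. This gives $U^*\subseteq U_i$ such that $G[U^*]$ has maximum degree at most $D$ and
$$c(U^*)\le c(U_i)+\gamma\,\E[\nu(G_p[U_i])]\le c(U_i)+\gamma\,\opt.$$

We first check that $\sum_{v\in B(U_i)\cap U^*}\deg_{U^*}(v)\le Dm_i$. For $i\ge1$ this follows from $|B(U_i)|\le m_i$. For $i=0$, Lemma~\ref{lem:F} and $D\ge1/p$ show that $G[U^*]$ has at most $D|F|+w(V\setminus F)/p\le15D\,\opt$ edges, so its degrees sum to at most $Dm_0$.

The coefficient in $f_i$ equals $\gamma\,\opt/(Dm_i)$, so $f_i(U^*)\le\gamma\,\opt$. By \eqref{eq:sample} and the choice of $U_{i+1}$,
$$c(U_{i+1})+f_i(U_{i+1})\le c(U^*)+f_i(U^*)+2\gamma\,\opt\le c(U_i)+4\gamma\,\opt.$$
This proves the first inequality. Since $c(U_{i+1})\ge c(U_i)$, it also gives $f_i(U_{i+1})\le4\gamma\,\opt$, that is,
$$\sum_{v\in B(U_i)\cap U_{i+1}}\deg_{U_{i+1}}(v)\le4Dm_i.$$
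Every vertex of $B(U_{i+1})$ appears in this sum and contributes more than $8D$. Hence $|B(U_{i+1})|\le m_i/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
The output always covers $G_p$, and at most $8D$ edges are queried at each vertex, which is within the stated bound. The running time is polynomial by Claim~\ref{cl:cut} and because $G_p[U]$ is bipartite. If \eqref{eq:sample} holds, then Claim~\ref{cl:halve} gives
$$c(U)\le c(U_R)+|B(U_R)|\le\big(1+4\gamma R+30/2^R\big)\opt\le(1+\eps/2)\opt.$$
The event that \eqref{eq:sample} fails adds at most $n\cdot\frac{\eps p}{2n}\le\frac\eps2\opt$ to the expected size.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We prove two lower bounds. Both apply to randomized non-adaptive algorithms with unlimited computation and arbitrary query sets. Below, $\eps_0>0$ is a sufficiently small absolute constant.

\begin{theorem}\label{thm:lb1}
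Let $\eps\le\eps_0$ and $p\le1/32$. For infinitely many $n$, there is an $n$-vertex bipartite graph on which every $(1+\eps)$-approximation needs $\Omega(\frac n{\eps p})$ queries.
\end{theorem}

\begin{theorem}\label{thm:lb2}
Let $\eps\le\eps_0$ and $\eps\le p\le1/4$. For infinitely many $n$, there is an $n$-vertex graph on which every $(1+\eps)$-approximation needs $n\cdot\eps^{-2}e^{-O(\log^{2/3}(1/\eps))}$ queries.
\end{theorem}

For $p<\eps$ the first bound is already $\Omega(n/\eps^2)$, so the two theorems imply Result~\ref{res:lower}.

For $Q\subseteq E$, let $H_Q$ be the graph formed by $G_p$ and all edges of $E\setminus Q$. Since $p>0$, an algorithm that queries $Q$ must output a vertex cover of $H_Q$. We say that $G$ is \emph{$(q,g)$-hard} if $\E[\nu(H_Q)]\ge\opt+g$ for every fixed $Q$ with $|Q|\le q$.

\begin{observation}\label{obs:copies}
Suppose that an $n_0$-vertex graph is $(q,g)$-hard with $g>2\eps n_0$. On a disjoint union of its copies with $n$ vertices in all, every $(1+\eps)$-approximation needs more than $\frac{q}{2n_0}\cdot n$ queries.
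\end{observation}

\begin{proof}
Fix the coins of an algorithm that makes at most this many queries. At least half of the copies receive at most $q$ queries each. So the expected size of the output exceeds the optimum by at least $\frac{n}{2n_0}\cdot g>\eps n\ge\eps\,\opt$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb1}}

The maximum-degree lower bound of \cite{BBD22} attaches private leaves to the vertices of a bipartite core. The leaves far outnumber the core, which weakens the resulting bound on the average degree. We modify that construction so that the attached vertices are shared.

\smparagraph{The graph.} Let $C$ be a large absolute constant. Let $b$ be the largest integer with $\theta:=(1-p)^b\ge C\eps$, and let $d:=pb$. Then $\theta\le2C\eps$ and $e^{-1.1d}\le\theta\le e^{-d}$, so $d$ is large when $\eps_0$ is small. Let $a:=\lfloor e^{-20}b\rfloor\ge1$. Since $p\theta a\le de^{-d}\le1/32$, there is a multiple $N$ of $a$ with
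$$1/32\le p\theta N\le1/16.$$
In particular, $\theta N\ge1$ and $N=\Theta(\frac1{\eps p})$.

The \emph{core} is a copy of $K_{N,N}$. Split each of its sides into groups of $a$ vertices, and join each group completely to its own set of $b$ new \emph{helpers}. The graph is bipartite. It has $n_0=2N(1+b/a)\le c_1N$ vertices, for an absolute constant $c_1$ that does not depend on $C$.

Call a core vertex \emph{free} if it has no realized edge to a helper. Core vertices are free independently with probability $\theta$. Let $S$ be the set of free vertices. We can cover $G_p$ with the non-free core vertices and one endpoint of each realized edge inside $S$. Hence
\begin{equation}\label{eq:lb1opt}
\opt\le2N(1-\theta)+p\theta^2N^2\le2N(1-\theta)+\theta N/16.
\end{equation}

\begin{claim}\label{cl:helpers}
The maximum matching of $G_p$ between non-free core vertices and helpers has expected size at least $2N(1-\theta)-\theta N/32$.
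\end{claim}

\begin{proof}
Let $t_v\sim\Bin(b,p)$ be the number of realized helper edges at a core vertex $v$. Process each group in nondecreasing order of $t_v$, breaking ties by index. Match $v$ to an unused realized helper if it has one. Given all the numbers $t_v$, the helper neighborhoods are independent uniform sets of these sizes. So a vertex $v$ with $t_v\ge1$ and $j$ predecessors in its group stays unmatched with conditional probability at most $(j/b)^{t_v}$.

If $t_v>d/10$, this is at most $e^{-20t_v}\le e^{-2d}$. If $1\le t_v\le d/10$, it is at most $j/b$, and $j$ is at most the number of other group members $u$ with $t_u\le d/10$. By the Chernoff bound,
$$\beta:=\Pr[t_v\le d/10]\le e^{-d}(10e)^{d/10}\le e^{-0.66d}.$$
Thus $v$ is non-free and unmatched with probability at most $e^{-2d}+\beta\cdot a\beta/b\le2e^{-1.32d}\le\theta/64$. Summing over the $2N$ core vertices proves the claim.
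\end{proof}

Now let $|Q|\le N^2/2$, so that at least $N^2/2$ core edges are unqueried. If $m_S$ of them lie inside $S$, then a cover of $H_Q$ contains at least $m_S/|S|$ vertices of $S$ (we read $0/0$ as $0$). A given core edge lies inside $S$ with probability $\theta^2$. Conditioned on this, the expectation of $|S|$ is at most $2+2\theta N\le4\theta N$. By Jensen's inequality,
$$\E\Big[\frac{m_S}{|S|}\Big]\ge\frac{N^2}2\cdot\frac{\theta^2}{4\theta N}=\frac{\theta N}8.$$
The matching of Claim~\ref{cl:helpers} avoids $S$, so the two lower bounds on the cover add up. With \eqref{eq:lb1opt},
$$\E[\nu(H_Q)]-\opt\ge\theta N\Big(\frac18-\frac1{32}-\frac1{16}\Big)=\frac{\theta N}{32}\ge\frac{C\eps N}{32}.$$
This exceeds $2\eps n_0$ once $C>64c_1$. Observation~\ref{obs:copies} with $q=N^2/2$ gives a lower bound of $\Omega(nN)=\Omega(\frac n{\eps p})$ queries.\qed

\subsection{Proof of Theorem~\ref{thm:lb2}}

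\smparagraph{The parameters.} Let $\ell:=\ln(1/\eps)$, $m:=2\lceil\exp(\ell^{2/3})\rceil$, and $b:=\lfloor\frac1{4p}\rfloor$. Thus $1/8\le pb\le1/4$. Take $\Gamma$, $M_1,\dots,M_m$, and $r$ from Proposition~\ref{prop:RS}. For an absolute constant $C$ chosen later, let $d$ be the largest integer with
\begin{equation}\label{eq:N}
N:=b(5m)^d\le\eps^{-2}e^{-C\ell^{2/3}}.
\end{equation}
Finally, set
$$T:=m^d,\qquad k:=(2r)^d/2,\qquad s:=kb,\qquad\sigma:=2mN.$$

\begin{definition}[The hard graph]
The graph $G$ has two kinds of vertices.
\begin{itemize}
\item The $N$ \emph{main} vertices are the pairs $(x,t)\in V(\Gamma)^d\times[b]$. Two of them, $(x,t)$ and $(x',t')$, are adjacent if $x_ix'_i$ is an edge of $\Gamma$ for every $i\in[d]$.
\item For each $i\in[d]$ and $a\in[m]$ there is a \emph{selector} $W_{i,a}$, an independent set of $\sigma$ new vertices. It is completely joined to every $W_{i,a'}$ with $a'\ne a$, and to every main vertex $(x,t)$ with $x_i\notin V(M_a)$.
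\end{itemize}
For $j\in[m]^d$, the \emph{box} $P_j$ consists of the main vertices $(x,t)$ with $x_i\in V(M_{j_i})$ for all $i$.
\end{definition}

The matchings $M_a$ are induced, so $G[P_j]$ is a disjoint union of $k$ copies of $K_{b,b}$. It has $2s$ vertices and $sb$ edges. The matchings are also edge-disjoint, so no edge lies in two boxes. Hence the $T$ random variables
$$X_j:=\alpha(G_p[P_j])$$
are independent and identically distributed.

The graph has $n_0=N(1+2dm^2)$ vertices. Since $d\le2\ell^{1/3}$, we have $(2r/5m)^d=e^{-O(d\sqrt{\ln m})}=e^{-O(\ell^{2/3})}$. So for an absolute constant $c_2$ that does not depend on $C$,
\begin{equation}\label{eq:sizes}
s\ge Ne^{-c_2\ell^{2/3}}\qquad\text{and}\qquad n_0\le Ne^{c_2\ell^{2/3}}.
\end{equation}
We fix $C:=3c_2+1$. The maximality of $d$ gives $N=\eps^{-2}e^{-O(\ell^{2/3})}$. As $b\le1/\eps$, this implies $(5m)^d\ge\eps^{-1+o(1)}$. For small $\eps_0$ we therefore have
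\begin{equation}\label{eq:crude}
\min\{k,\,T,\,pN\}\ge\eps^{-1/2},\qquad T\le\eps^{-2},\qquad n_0\le\eps^{-3}.
\end{equation}

The proof rests on two claims. The first says that the selectors force the choice of a single box. The second measures the loss from giving up half of the boxes.

\begin{claim}\label{cl:selector}
With probability at least $1-1/n_0$, every graph $H$ with $G_p\subseteq H\subseteq G$ satisfies
$$\alpha(H)=d\sigma+\max_j\alpha(H[P_j]).$$
\end{claim}

\begin{claim}\label{cl:gap}
For every $\mathcal J\subseteq[m]^d$ with $|\mathcal J|=T/2$,
$$\E\Big[\max_jX_j-\max_{j\in\mathcal J}X_j\Big]=\Omega\big(\sqrt{s/\ln T}\big).$$
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lb2}]
Let $|Q|\le q:=Tsb/4$. At most $T/2$ boxes have half or more of their edges queried. Let $\mathcal J$ be a set of exactly $T/2$ indices that includes all of these boxes.

For $j\notin\mathcal J$, the graph $H_Q[P_j]$ has more than $sb/2$ edges and maximum degree at most $b$. So its covers have at least $s/2$ vertices, and $\alpha(H_Q[P_j])\le3s/2$. For $j\in\mathcal J$ we have $\alpha(H_Q[P_j])\le X_j$.

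A fixed box has $psb\le s/4$ realized edges in expectation. By the Chernoff bound, it has at most $s/2$ of them except with probability $e^{-s/12}\le1/n_0$. Hence $\max_{j\in\mathcal J}X_j\ge3s/2$ with probability at least $1-1/n_0$. When this event and the event of Claim~\ref{cl:selector} both hold,
$$\nu(H_Q)-\nu(G_p)=\alpha(G_p)-\alpha(H_Q)\ge\max_jX_j-\max_{j\in\mathcal J}X_j.$$
On the remaining event, which has probability at most $2/n_0$, the left side is nonnegative and the right side is at most $n_0$. By Claim~\ref{cl:gap} and \eqref{eq:crude}, $G$ is therefore $(q,g)$-hard with
$$g=\Omega\big(\sqrt{s/\ln T}\big)-2=\Omega\big(\sqrt{s/\ell}\big).$$
By \eqref{eq:N}, \eqref{eq:sizes}, and the choice of $C$,
$$\frac g{\eps n_0}=\Omega\bigg(\frac{e^{-\frac32c_2\ell^{2/3}}}{\eps\sqrt{N\ell}}\bigg)=\Omega\bigg(\frac{e^{\frac12\ell^{2/3}}}{\sqrt\ell}\bigg),$$
which exceeds $2$ for small $\eps_0$. So Observation~\ref{obs:copies} applies. Since $Tb=N/5^d$,
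$$\frac q{2n_0}=\frac{Ns}{8\cdot5^d\,n_0}=Ne^{-O(\ell^{2/3})}=\eps^{-2}e^{-O(\ell^{2/3})},$$
as required.
\end{proof}

\subsubsection{Proof of Claim~\ref{cl:selector}}

For each $j$, the set $W_{1,j_1}\cup\dots\cup W_{d,j_d}$ is independent in $G$ and has no edge to $P_j$. This proves the inequality ``$\ge$''.

For the other direction, let $A_{i,a}$ be the set of vertices joined to $W_{i,a}$ in $G$. Consider the following property:
\begin{quote}
$(*)$ For all $i$ and $a$, every $S\subseteq A_{i,a}$ with $|S|\le\sigma-N$ has at least $|S|$ neighbors in $W_{i,a}$ in the graph $G_p$.
\end{quote}
If a set $S$ of size $t\ge1$ violates $(*)$, then some $t$-subset of $W_{i,a}$ contains all of its realized neighbors there. For given $i$, $a$, and $t$, such a pair of sets exists with probability at most
$$n_0^{2t}(1-p)^{t(\sigma-t)}\le(n_0^2e^{-pN})^t.$$
By \eqref{eq:crude} and a union bound, $(*)$ holds with probability at least $1-1/n_0$.

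Assume $(*)$, and let $J$ be an independent set of $H$. We process $i=1,\dots,d$ in turn. If $|J\cap W_{i,a}|\le N$ for all $a$, we call $i$ \emph{undecided} and do nothing.

Otherwise, choose $j_i$ with $|J\cap W_{i,j_i}|>N$, and let $S:=J\cap A_{i,j_i}$. The realized neighbors of $S$ in $W_{i,j_i}$ lie outside $J$, so there are fewer than $\sigma-N$ of them. By $(*)$, $S$ has no subset of size $\sigma-N$. So $(*)$ applies to $S$ itself and gives $|S|\le|W_{i,j_i}\setminus J|$. We replace $J$ by $(J\setminus S)\cup W_{i,j_i}$. The new set is independent in $H$ and is no smaller. It gains no main vertex, and it is unchanged on the selectors of the other coordinates.

At the end, each decided coordinate contributes exactly $\sigma$ selector vertices to $J$. Each undecided coordinate contributes at most $mN=\sigma/2$. If some coordinate is undecided, then $|J|\le d\sigma-\sigma/2+N\le d\sigma$. If none is, then the main vertices of $J$ all lie in $P_j$ for $j=(j_1,\dots,j_d)$, and $|J|\le d\sigma+\alpha(H[P_j])$.\qed

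\subsubsection{Proof of Claim~\ref{cl:gap}}

Let $X$ be one of the variables $X_j$, and let $t:=\lfloor\sqrt{s/(32\ln T)}\rfloor$. By \eqref{eq:crude}, $t=\Omega(\sqrt{s/\ln T})$. We first show that the upper tail of $X$ decays slowly:
\begin{equation}\label{eq:tail}
\Pr[X\ge x+t]\ge e^{-16}\big(\Pr[X\ge x]-2T^{-2}\big)\qquad\text{for every integer }x.
\end{equation}

\smparagraph{Extracting a binomial.} Realize the box in two rounds. First keep each edge with probability $2p$, and then delete each kept edge with probability $1/2$. Let $\kappa$ be the number of components of the box that are single edges after the first round. Using $1-z\ge4^{-z}$ for $z\in[0,1/2]$,
$$\E[\kappa]=sb\cdot2p(1-2p)^{2b-2}\ge\frac s4\cdot4^{-4pb}\ge\frac s{16}.$$
The variable $\kappa$ is a sum of $k$ independent terms in $[0,b]$, one for each copy of $K_{b,b}$. Hoeffding's inequality and \eqref{eq:crude} give $\Pr[\kappa<s/32]\le e^{-k/512}\le T^{-2}$.

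Condition on a first round with $\kappa\ge s/32$, and on the second-round outcomes of all edges other than these $\kappa$. Deleting an isolated edge raises the independence number by exactly one. So $X$ is now a constant plus a variable $Z\sim\Bin(\kappa,1/2)$.

\smparagraph{Shifting the binomial.} Let $\rho:=\sqrt{\kappa\ln T}$. Then $t\le\kappa/\rho\le\rho\le\kappa/16$, where the last step uses \eqref{eq:crude}. By Hoeffding's inequality, $\Pr[Z>\kappa/2+\rho]\le T^{-2}$. For integers $z\ge0$ with $z+1\le\kappa/2+2\rho$,
$$\frac{\Pr[Z=z+1]}{\Pr[Z=z]}=\frac{\kappa-z}{z+1}\ge\frac{\kappa/2-2\rho}{\kappa/2+2\rho}\ge1-\frac{8\rho}\kappa\ge e^{-16\rho/\kappa}.$$
Applying this $t$ times gives $\Pr[Z=z+t]\ge e^{-16}\Pr[Z=z]$ for all $0\le z\le\kappa/2+\rho$. Summing, we get $\Pr[Z\ge z+t]\ge e^{-16}(\Pr[Z\ge z]-T^{-2})$ for every integer $z$. Averaging over the conditioning, and giving up another $T^{-2}$ for the event $\kappa<s/32$, proves \eqref{eq:tail}.

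\smparagraph{Comparing the maxima.} Let $\eta_x:=\Pr[X\ge x]$. The variables $X_j$ are independent nonnegative integers, so the expectation in the claim equals
$$\sum_{x\ge1}(1-\eta_x)^{T/2}\Big(1-(1-\eta_x)^{T/2}\Big).$$
Let $x_0\ge0$ be the largest integer with $\eta_{x_0}\ge1/T$. For each of the $t$ integers $x$ with $x_0<x\le x_0+t$, inequality \eqref{eq:tail} and $T\ge4$ give $\frac{e^{-16}}{2T}\le\eta_x<\frac1T$. Each corresponding term of the sum is therefore at least $\frac12\big(1-\exp(-e^{-16}/4)\big)$, which is a positive absolute constant. The other terms are nonnegative, so the sum is $\Omega(t)$.\qed

\appendix

\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:F}}

We build an edge set $M$ greedily. The \emph{load} of a vertex is the sum of $p_e$ over its edges in $M$. Scan $E$, and add an edge to $M$ if both of its endpoints currently have load less than one. All final loads are less than two. Let $F$ be the set of vertices with final load at least one, and let $p(M):=\sum_{e\in M}p_e$. Then $|F|\le2p(M)$. Every edge inside $V\setminus F$ was added to $M$, so $w(V\setminus F)\le p(M)$.

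It remains to show that $p(M)\le5\,\opt$. Order $M$ uniformly at random. Select an edge of $M$ if it is realized and precedes all realized edges of $M$ adjacent to it. The selected edges form a matching of $G_p$. Let $N_e$ be the number of realized edges of $M$ adjacent to $e$, so $\E[N_e]\le4$. By Jensen's inequality, $e$ is selected with probability $p_e\,\E[\frac1{1+N_e}]\ge p_e/5$. A vertex cover is at least as large as any matching, so $\opt\ge p(M)/5$.\qed

\subsection{Proof of Lemma~\ref{lem:mgf}}

First let $U=V$, and take $F$ from Lemma~\ref{lem:F}. Assign each edge that meets $F$ to one of its endpoints in $F$. This forms at most $|F|$ stars. Consider the Doob martingale of $\nu(G_p)$ that exposes these stars one at a time, and then exposes the remaining edges one at a time. Let $\Delta$ denote an increment. Expectations of functions of $\Delta$ below are conditioned on the past.

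Changing the edges of one star changes $\nu$ by at most one. So the increment for a star has mean zero and lies in an interval of length one. Hoeffding's lemma gives $\E[e^{-\lambda\Delta}]\le e^{\lambda^2/8}$.

The increment for a single edge $e$ has the form $a(\mathbf 1[e\in G_p]-p_e)$, where $a\in[0,1]$ is determined by the past. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get $\E[e^{-\lambda\Delta}]\le e^{\lambda^2p_e}$.

Multiplying these bounds,
$$\E\big[e^{-\lambda(\nu(G_p)-\opt)}\big]\le\exp\Big(\lambda^2\big(|F|/8+w(V\setminus F)\big)\Big)\le e^{7\lambda^2\opt}.$$
For general $U$, apply this inequality to the graph $G[U]$. Since $\E[\nu(G_p[U])]\le c(U)$, it gives $\E[e^{-\lambda(Z-c(U))}]\le e^{7\lambda^2c(U)}$, which is the claimed bound.\qed

\end{document}
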